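# A short proof of the Lin–Ma Liouville theorem on the sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin and Ma proved that positive separable solutions of $-\Delta_pu=u^q$ in $\mathbb R^{n+1}\setminus\{0\}$ are radial when $q$ lies between the Serrin exponent of $\mathbb R^{n+1}$ and the Sobolev exponent of $\mathbb S^n$. We deduce this in a few lines from an elementary integral inequality that holds for every positive function homogeneous of degree one. The same proof works on closed manifolds with $\mathrm{Ric}\ge(n-1)g$. The equality case gives all solutions on the sphere at the Sobolev exponent.

## 1. Introduction

Let $1<p<n$ and $q>p-1$, and put
$$
\alpha=\frac{p}{q+1-p},\qquad \lambda=\alpha(n+1-\alpha q).
$$
In polar coordinates $x=r\sigma$ on $\mathbb R^{n+1}\setminus\{0\}$, a positive function $u=r^{-\alpha}\omega(\sigma)$ solves $-\Delta_pu=u^q$ exactly when
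$$
\operatorname{div}_S\big(R^{p-2}\nabla_S\omega\big)+\omega^q-\lambda R^{p-2}\omega=0\quad\text{on }\mathbb S^n,
\qquad R=\big(\alpha^2\omega^2+|\nabla_S\omega|^2\big)^{1/2}.
\tag{1}
$$
The subscript $S$ marks operators on the sphere. A *positive solution* means a positive $C^1$ weak solution, which includes every positive classical solution. Since $R>0$, the equation is nondegenerate along such a solution, so the solution is smooth by standard elliptic regularity.

The following theorem answers a question of Véron [10, p. 440].

**Theorem 1 (Lin–Ma [4]).** *If $1<p<n$ and*
$$
\frac{(n+1)(p-1)}{n+1-p}<q<\frac{np-n+p}{n-p},
\tag{2}
$$
*then every positive solution of (1) is constant.*

### Previous work

For $p=2$, the theorem goes back to Gidas and Spruck [3] and to Bidaut-Véron and Véron [1].

For general $p$, the proof in [4] is the only one I know that covers the whole range (2). It derives an integral identity on $\mathbb S^n$ with three free parameters, using a modified trace-free tensor. Two parameters are chosen to cancel two terms. The third can be chosen because a certain quadratic turns out, after a computation, to have zero discriminant. A quoted matrix inequality and a second Bochner argument finish the proof.

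Recently, Xu and Yang [11] and Yang [12] used continuous Steiner symmetrization to prove radial symmetry of singular solutions that need not be separable. Their results imply Theorem 1 when $q\le\frac{(n+1)p}{n+1-p}-1$, which is a proper part of (2). Ma, Wei, Wu and Zhu [5] treat Véron's companion question, which concerns the intrinsic $p$-Laplacian of a closed manifold.

### What is new

The main contribution is the proof of Theorem 1 in Sections 2 and 3. We stay in $\mathbb R^{n+1}$ and work with $w=u^{-1/\alpha}$, which is homogeneous of degree one. The Jacobian of $|\nabla w|^{p-2}\nabla w$ then has a zero eigenvalue, so Cauchy–Schwarz applies to its eigenvalues with constant $1/n$ instead of $1/(n+1)$.

This gives inequality (4) below, which involves neither $q$ nor the equation. Its integrand is a product of two factors, one for each endpoint of (2). There are no parameters to tune. Once the solution is smooth, the only tools are the divergence theorem, the spectral theorem for symmetric matrices, and Cauchy–Schwarz.

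Section 4 recovers the extension to manifolds stated in [4]. Section 5 classifies the solutions at the upper endpoint of (2), which to my knowledge is new for $p\ne2$. Neither section is needed for Theorem 1.

The use of a negative power of the solution together with a Bochner-type divergence identity comes from Obata [6] and Gidas–Spruck [3]. For the $p$-Laplacian, see Serrin–Zou [9], Ciraolo–Figalli–Roncoroni [2] and Ou [7]. Writing the Jacobian as a positive definite matrix times a symmetric one is also standard and is used in [4]. Extension with degree one is the usual device for support functions in convex geometry [8].

## 2. An inequality for homogeneous functions

Let $w>0$ be smooth on $\mathbb R^{n+1}\setminus\{0\}$, with $w(tx)=tw(x)$ for $t>0$. Euler's relation $x\cdot\nabla w=w$ shows that $\nabla w$ never vanishes. Set
$$
X=|\nabla w|^{p-2}\nabla w,\qquad A=(\partial_jX_i)_{i,j},\qquad P=\operatorname{tr}A=\Delta_pw,
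$$
$$
E=X\cdot\nabla w=|\nabla w|^p,\qquad \theta=\frac{p-1}{p}.
$$

**Lemma.** *For every such $w$,*
$$
\int_{\mathbb S^n}w^{-n-1}\,(wP-nE)=0,
\tag{3}
$$
$$
\int_{\mathbb S^n}w^{-n-1}\,(wP-nE)(wP-n\theta E)\ \ge\ 0.
\tag{4}
$$
*Equality holds in (4) if and only if $\operatorname{tr}(A^2)=P^2/n$ everywhere.*

*Proof.* Write $f=wP-nE$ and $T=\operatorname{tr}(A^2)-P^2/n$.

**Step 1: $T\ge0$.** By the chain rule $A=BH$, where $H$ is the Hessian of $w$ and
$$
B=|\nabla w|^{p-2}\Big(I+(p-2)\frac{\nabla w\otimes\nabla w}{|\nabla w|^2}\Big)
$$
is positive definite. Hence $A$ is similar to the symmetric matrix $B^{1/2}HB^{1/2}$, so it is diagonalizable with real eigenvalues. One eigenvalue is zero, because $X$ is homogeneous of degree zero and so $Ax=0$. Cauchy–Schwarz for the other $n$ eigenvalues gives $T\ge0$.

**Step 2: three divergences.** Since $B\nabla w=(p-1)X$ and $\nabla E=pHX$,
$$
\nabla w\cdot AX=(p-1)\,X\cdot HX=\theta\,X\cdot\nabla E .
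$$
Since $\sum_i\partial_iA_{ij}=\partial_jP$,
$$
\operatorname{div}(AX-PX)=\operatorname{tr}(A^2)-P^2 .
\tag{5}
$$
The product rule now gives
$$
w^{n+1}\operatorname{div}\big(w^{-n}X\big)=f,
\tag{6}
$$
$$
w^{n+1}\operatorname{div}\big(w^{-n}EX\big)=Ef+w\,X\cdot\nabla E,
\tag{7}
$$
$$
\begin{aligned}
w^{n+1}\operatorname{div}\big(w^{1-n}(AX-PX)\big)
&=w^2\big(\operatorname{tr}(A^2)-P^2\big)-(n-1)\,w\,\big(\theta X\cdot\nabla E-PE\big)\\
&=w^2T-\tfrac{n-1}{n}\,wPf-(n-1)\theta\,w\,X\cdot\nabla E .
\end{aligned}
\tag{8}
$$

**Step 3: integration.** Each of the three vector fields is homogeneous of degree $-n$. Such a field $V$ has the same flux through every sphere centred at the origin, so
$$
0=\int_{1<|x|<2}\operatorname{div}V\,dx=\log 2\int_{\mathbb S^n}\operatorname{div}V .
$$
Thus (6) gives (3). Next add $(n-1)\theta$ times (7) to (8), which cancels the terms in $X\cdot\nabla E$. Dividing by $w^{n+1}$ and integrating, we get
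$$
\frac{n-1}{n}\int_{\mathbb S^n}w^{-n-1}f\,(wP-n\theta E)=\int_{\mathbb S^n}w^{1-n}\,T .
$$
Since $T$ is nonnegative and homogeneous, this proves (4) and the equality statement. ∎

## 3. Proof of Theorem 1

Put
$$
m=(\alpha+1)(p-1)=\alpha q-1,\qquad c=\alpha^{1-p}.
$$
We have $m+1=\frac{pq}{q+1-p}$ and $\frac m\theta=\frac{p(q+1)}{q+1-p}$. So the lower bound in (2) is equivalent to $m<n$, and the upper bound to $m>n\theta$. The hypothesis therefore reads
$$
n\theta<m<n.
\tag{9}
$$

For $u=r^{-\alpha}\omega(\sigma)$ we have $|\nabla u|^{p-2}\nabla u=r^{-m}R^{p-2}(\nabla_S\omega-\alpha\omega\sigma)$, and hence
$$
\Delta_pu+u^q=r^{-m-1}\Big[\operatorname{div}_S(R^{p-2}\nabla_S\omega)-\alpha(n-m)R^{p-2}\omega+\omega^q\Big].
$$
As $\lambda=\alpha(n-m)$, this confirms that (1) is equivalent to $-\Delta_pu=u^q$.

Let $w=u^{-1/\alpha}=r\,\omega^{-1/\alpha}$, which is homogeneous of degree one. Then $|\nabla u|^{p-2}\nabla u=-\alpha^{p-1}w^{-m}X$ and $u^q=w^{-m-1}$. So (1) is equivalent to $\operatorname{div}(w^{-m}X)=c\,w^{-m-1}$, that is,
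$$
wP=mE+c .
\tag{10}
$$

By (10), the two factors in (4) are
$$
f=wP-nE=c-(n-m)E,\qquad wP-n\theta E=c+(m-n\theta)E=(1+\kappa)c-\kappa f,
$$
where $\kappa=\frac{m-n\theta}{n-m}$ is positive by (9). Therefore (4) and (3) give
$$
0\le\int_{\mathbb S^n}w^{-n-1}f\,\big((1+\kappa)c-\kappa f\big)=-\kappa\int_{\mathbb S^n}w^{-n-1}f^2 .
$$
Hence $f=0$, so $E$ is constant. This means that $|\nabla w|^2=w^2+|\nabla_Sw|^2$ is constant on $\mathbb S^n$. Evaluating it at a maximum point and a minimum point of $w|_{\mathbb S^n}$ gives $\max_{\mathbb S^n}w=\min_{\mathbb S^n}w$. Thus $\omega$ is constant. ∎

## 4. Closed manifolds

As remarked in [4], Theorem 1 remains true when $\mathbb S^n$ is replaced by a closed manifold $(M^n,g)$ with $\mathrm{Ric}_g\ge(n-1)g$.

To see this, run the same proof on the cone $C=(0,\infty)\times M$ with metric $dr^2+r^2g$, taking $x=r\partial_r$ and $A=\nabla X$. Homogeneity of a vector field now refers to its components in the frames $\partial_r,r^{-1}e_1,\dots,r^{-1}e_n$, where $(e_i)$ is a local orthonormal frame on $M$.

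Since $\nabla x=I$, differentiating $\langle x,\nabla w\rangle=w$ gives $Hx=0$, so Step 1 is unchanged. The flux argument is unchanged too. The only difference is that commuting derivatives adds $\mathrm{Ric}_C(X,X)$ to the right side of (5). If $X^M$ denotes the projection of $X$ to $TM$, then
$$
\mathrm{Ric}_C(X,X)=\big(\mathrm{Ric}_g-(n-1)g\big)(X^M,X^M)\ge0 .
$$
So $T$ is replaced by $T+\mathrm{Ric}_C(X,X)\ge0$. Both (3) and (4) hold on $M$, and Section 3 applies as written.

## 5. The endpoints

If $q$ is at or below the lower endpoint of (2), then $m\ge n$. In that case (10) gives $wP-nE>0$, contradicting (3). This recovers the known fact that there is no positive solution.

At the upper endpoint, the existence of nonconstant solutions is noted in [4]. The equality case of the Lemma determines all of them.

**Theorem 2.** *Let $1<p<n$ and $q=\frac{np-n+p}{n-p}$, so that $\alpha=\frac{n-p}{p}$. For $a\in\mathbb R^{n+1}$, define*
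$$
K_a=\Big\{\xi\in\mathbb R^{n+1}:\ \frac{|\xi|^p}{p}-a\cdot\xi\le\frac{\alpha^{1-p}}{n}\Big\},
\qquad h_a(x)=\max_{\xi\in K_a}x\cdot\xi .
$$
*The positive solutions of (1) on $\mathbb S^n$ are exactly the functions $h_a^{-\alpha}$. Distinct vectors $a$ give distinct solutions, and only $a=0$ gives a constant.*

For $p=2$ the body $K_a$ is a ball centred at $a$, and we recover Obata's classification [6].

*Proof.* Here $m=n\theta$, so (1) is equivalent to
$$
wP=n\theta E+c.
\tag{11}
$$
Write $F_a(\xi)=|\xi|^p/p-a\cdot\xi$, so that $K_a=\{F_a\le c/n\}$.

*Every solution has the stated form.* Let $w$ solve (11), and put $\mu=P/n>0$. The second factor in (4) is the constant $c$, so (3) forces equality in (4). By Step 1 and the equality case of Cauchy–Schwarz, $A$ is diagonalizable with eigenvalues $0,\mu,\dots,\mu$ and kernel $\mathbb Rx$. Thus $A-\mu I$ has range $\mathbb Rx$.

It follows that $Y=X-\mu x$ satisfies $\partial_jY=b_jx$ for some smooth functions $b_j$. Let $(e_j)$ be the standard basis of $\mathbb R^{n+1}$. The identity $\partial_k\partial_jY=\partial_j\partial_kY$ gives
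$$
b_je_k-b_ke_j\in\mathbb Rx\qquad\text{for all }j,k.
$$
If some $b_j$ were nonzero at a point, the $n\ge2$ vectors on the left with $k\neq j$ would be linearly independent, which is impossible. So $Y$ is a constant vector $a$.

Take the scalar product of $X-a=\mu x$ with $\nabla w$ and use (11). This gives $E-a\cdot\nabla w=\mu w=\theta E+c/n$. Therefore
$$
F_a(\nabla w)=\frac cn,\qquad (\nabla F_a)(\nabla w)=X-a=\mu x .
\tag{12}
$$
In particular $\nabla w(x)\in K_a$. For every $\xi\in K_a$, convexity gives
$$
0\ge F_a(\xi)-F_a(\nabla w)\ge\mu\,x\cdot(\xi-\nabla w).
$$
Hence $h_a(x)=x\cdot\nabla w(x)=w(x)$.

*Every $h_a$ gives a solution.* The set $K_a$ is compact and convex, and $F_a(0)<c/n$. So $0$ is an interior point, and near $\partial K_a$ the function $F_a$ is smooth with nonzero gradient and positive definite Hessian. Thus $\partial K_a$ is smooth with positive principal curvatures.

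The support function of such a body is smooth away from the origin, and its gradient at $x$ is the boundary point with outer normal $x/|x|$ [8, §2.5]. Hence $w=h_a>0$ satisfies (12) for some smooth function $\mu$, homogeneous of degree $-1$. Then $P=\operatorname{div}(\mu x)=n\mu$, and
$$
wP=n\,(X-a)\cdot\nabla w=n\Big(E-\frac Ep+\frac cn\Big)=n\theta E+c,
$$
which is (11).

Finally, $a=X-(P/n)x$ is determined by $w$, so distinct vectors give distinct solutions. The body $K_0$ is a ball centred at the origin, so $a=0$ gives the unique positive constant solution. ∎
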